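# Quasi-stationary mean field games of controls without smallness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Camilli and Marchi proved that quasi-stationary mean field games of controls have a solution when the interaction is small. We replace smallness by a topological condition: the sets of instantaneous equilibria are totally disconnected. This condition gives a global solution for every initial measure. It holds for generic data, and for all analytic models with a scalar price, however strong the interaction. It cannot be omitted: we construct smooth data that satisfy all the hypotheses of Camilli and Marchi except smallness and admit no solution on any time interval. We also prove well-posedness under a weaker smallness condition whose constant is optimal.

## 1. Setting and results

Let $A$ be a compact subset of a Euclidean space. Give $Z=\mathbb T^d\times A$ the metric $|x-x'|+|a-a'|$. Let $\mathcal M$ and $\mathcal P$ be the spaces of probability measures on $\mathbb T^d$ and on $Z$. Both are compact for the Kantorovich–Rubinstein distance $W$. The first marginal of $\nu\in\mathcal P$ is $\nu_X$.

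Throughout, the data $(b,\ell):Z\times\mathcal P\to\mathbb R^d\times\mathbb R$ satisfy the following, with arbitrary constants $K,L$.

* **(A1)** $b$ and $\ell$ are continuous, bounded by $K$, and $L$-Lipschitz in $x$.
* **(A2)** The maximum $H(x,p;\nu)=\max_{a\in A}\{-p\cdot b(x,a;\nu)-\ell(x,a;\nu)\}$ is attained at a unique point $\alpha^*(x,p;\nu)$.

Then $\alpha^*$ is continuous and $H_p=-b(x,\alpha^*;\nu)$. For $\rho\ge0$ we study
$$
\begin{cases}
-\Delta w+H(x,Dw;\mu(t))+\rho w+\lambda(t)=0,\qquad w(0,t)=0,\\
\partial_tm-\Delta m-\operatorname{div}\big(mH_p(x,Dw;\mu(t))\big)=0,\qquad m(0)=m_0,\\
\mu(t)=\big(\mathrm{Id},\alpha^*(\cdot,Dw(t);\mu(t))\big)_\#m(t).
\end{cases}\tag{1}
$$
For $\rho=0$ this is the ergodic system of [CM]. For $\rho>0$ it is their discounted system, with $u=w+\lambda/\rho$.

With $\nu\in\mathcal P$ in place of $\mu(t)$, the first line has a unique classical solution $(w_\nu,\lambda_\nu)$ (Lemma 6). Put
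$$
a_\nu(x)=\alpha^*(x,Dw_\nu(x);\nu),\qquad B_\nu(x)=b(x,a_\nu(x);\nu),\qquad \Phi_m(\nu)=(\mathrm{Id},a_\nu)_\#m .
$$
The set of *instantaneous equilibria* at $m$ is
$$E(m)=\{\nu\in\mathcal P:\Phi_m(\nu)=\nu\}.$$
System (1) is equivalent to
$$
\partial_tm-\Delta m+\operatorname{div}(mB_{\mu(t)})=0,\qquad m(0)=m_0,\qquad \mu(t)\in E(m(t)).\tag{2}
$$
A *solution* on $[0,T]$ consists of $m\in C([0,T];\mathcal M)$ and a Borel map $\mu:[0,T]\to\mathcal P$ that satisfy the equation in distributions and the inclusion for almost every $t$.

### Previous results

Mouzouni [M] introduced quasi-stationary games and proved well-posedness when the interaction is through the state distribution only. The later works [CM2, CMM] also concern interaction through the states.

To my knowledge, the best results for (1) are Theorems 3.3–3.6 of Camilli and Marchi [CM]. Their hypotheses are:

* (H1), (H2): conditions (A1), (A2) and some additional regularity of $H$.
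* (H3): $b$, $\ell$ and $H$ are Lipschitz in $\nu$, with a constant $L_\mu$. For $H$ this is measured in the local Lipschitz seminorm in $(x,p)$.
* (H4): $\alpha^*$ is $\lambda_1$-Lipschitz in $(x,p)$ and $\lambda_0$-Lipschitz in $\nu$, with $\lambda_0<1$.

They prove existence if $m_0\in H^1$ and
$$
\lambda_0+c_1c_{\mathcal H}\,\lambda_1(C_0+1)L_\mu<1.\tag{S}
$$
Here $(C_0+1)L_\mu$ is their Lipschitz constant for $\nu\mapsto w_\nu\in C^2$, and $c_1c_{\mathcal H}$ is their bound for $\sup_{t\le T}\|m(t)\|_{L^2}$. They prove uniqueness if $b$ is also Lipschitz in $a$.

Their results without (S) cover two other situations. One is a time-regularizing memory, which excludes instantaneous dependence of $H$ on $\mu(t)$. The other is an additive cost $\ell_1(\nu)$, for which $a_\nu$ does not depend on $\nu$.

For forward–backward games of controls, the consistency equation is usually solved by contraction or monotonicity, with the momentum regarded as given [CL, K, JM, LLLM]. In (1) the momentum $Dw$ itself responds instantly to $\mu(t)$.

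### New results

We replace (H3), (H4) and (S) by the following condition.

* **(TD)** For every $m\in\mathcal M$, the set $E(m)$ is totally disconnected.

It holds, for example, if each $E(m)$ is finite or countable.

**Theorem 1 (existence without smallness).** *Assume (TD). For every $m_0\in\mathcal M$, system (1) has a solution on $[0,\infty)$ such that:*

1. *$\mu(t)\in E(m(t))$ for every $t\geq0$;*
2. *$W(m(t),m(s))\le\omega(|t-s|)$, where $\omega(h)=Kh+\sqrt{2dh}$;*
3. *$t\mapsto(w(t),\lambda(t),\mu(t))\in C^2(\mathbb T^d)\times\mathbb R\times\mathcal P$ is right-continuous, has left limits, and is continuous outside a countable set.*

Jumps can be unavoidable; see Example 10.

Let $\mathcal D$ be the set of data satisfying (A1) and (A2) for given $K,L$, with the uniform topology. Call $\mathcal C\subset\mathcal D$ *admissible* if it is closed in $\mathcal D$ and stable under
$$(b,\ell)\mapsto(b,\ell)^R,\qquad (b,\ell)^R(x,a;\nu):=(b,\ell)(x,a;R(\nu)),$$
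for all Lipschitz maps $R:\mathcal P\to\mathcal P$. Examples are $\mathcal D$ itself and the class of data in $\mathcal D$ with $b=a$ and $\ell=\frac12|a|^2+f(x;\nu)$.

**Theorem 2 (generic existence).** *Every admissible class $\mathcal C$ is a Baire space. The data that satisfy (TD) for all $\rho\geq0$ form a dense $G_\delta$ subset of $\mathcal C$. Thus, for generic data, (1) has a global solution for every $\rho\ge0$ and every $m_0\in\mathcal M$.*

There is also a smooth version. A *price model* has the form
$$
(b,\ell)(x,a;\nu)=(\tilde b,\tilde\ell)(x,a;\nu_X,q(\nu)),\qquad q(\nu)=\Psi\Big(\nu_X,\int\psi\,d\nu\Big).
$$
Here $\psi\in C(Z;\mathbb R^n)$, and $(\tilde b,\tilde\ell)$ satisfies (A1) and (A2) with a parameter $(m,q)\in\mathcal M\times\Omega$ in place of $\nu$. The set $\Omega\subset\mathbb R^k$ is open and convex. The price rule $\Psi:\mathcal M\times\mathbb R^n\to\mathbb R^k$ is continuous and satisfies
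$$
\Psi\big(\mathcal M\times\operatorname{conv}\psi(Z)\big)\subset\Omega.\tag{3}
$$
Let $a_{m,q}$ be the optimal feedback for the parameter $(m,q)$, and set
$$g_m(q)=\int\psi(x,a_{m,q}(x))\,dm(x).$$
This response function does not depend on $\Psi$.

**Theorem 3 (price models).** *Fix $\rho\ge0$.*

*(a) If $k=1$ and all $g_m$ and $\Psi(m,\cdot)$ are real analytic, then every $E(m)$ is finite.*

*(b) Let $k$ be arbitrary and $g\in C(\mathcal M;C^\infty(\Omega;\mathbb R^n))$. Let $\mathcal X$ be the open subset of the Fréchet space $C(\mathcal M;C^\infty(\mathbb R^n;\mathbb R^k))$ defined by (3). Then (TD) holds for a dense $G_\delta$ set of $\Psi\in\mathcal X$.*

Example 9 verifies the assumptions on $g$ for quadratic costs.

For uniqueness, the relevant quantity is
$$\gamma=\sup_{\nu\ne\nu'}\frac{\|a_\nu-a_{\nu'}\|_\infty}{W(\nu,\nu')}.$$

**Theorem 4 (contraction regime).** *Assume $\gamma<1$. Then for every $m_0\in\mathcal M$ there is a global solution with $\mu$ continuous. If the $a_\nu$ are uniformly Lipschitz in $x$, then $W(\mu(t),\mu(s))\le C\omega(|t-s|)$. If $\nu\mapsto B_\nu$ is Lipschitz for the uniform norm, then the solution is unique, and solutions starting from $m_0$ and $m_0'$ satisfy*
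$$\sup_{t\le T}\big(\|m(t)-m'(t)\|_{TV}+W(\mu(t),\mu'(t))\big)\le C_T\|m_0-m_0'\|_{TV}.$$

Under (H1)–(H4) we have $\gamma\le\lambda_0+\lambda_1(C_0+1)L_\mu$, while $c_1c_{\mathcal H}\ge\|m_0\|_{L^2}\ge1$. Hence (S) implies $\gamma<1$, which in turn implies (TD). Unlike (S), the condition $\gamma<1$ involves neither $m_0$ nor $T$. The two additional Lipschitz conditions in Theorem 4 hold under the existence and uniqueness hypotheses of [CM], respectively.

Finally, (TD) cannot be omitted from Theorem 1, and $\gamma<1$ cannot be relaxed to $\gamma\le1$. Call data *smooth* if they are $C^\infty$ functions of $(x,a)$ and of finitely many moments $\int\psi_j\,d\nu$ with $\psi_j$ smooth.

**Theorem 5 (nonexistence).** *Let $d=1$, $\rho\geq0$ and $m_0=(1+\frac12\cos4\pi x)\,dx$. There are smooth data of each of the following types for which (1) has no solution on $[0,T]$ for any $T>0$.*

*(a) $A=[-1,1]$, $b=a$ and $\ell=\frac12a^2+f(x;\nu)$. Hypotheses (H1)–(H4) hold, with $\lambda_0=0$.*

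*(b) A price model with $k=1$, $g_m(q)=q$, a $C^\infty$ price rule, and $\gamma=1$.*

Part (b) also shows that "analytic" cannot be replaced by "$C^\infty$" in Theorem 3(a).

### Sources of ideas

Bielawski and Górniewicz [BG] used the fixed point index and zero-dimensional fixed point sets to solve implicit ordinary differential equations. See also [G], which discusses density of that condition in finite dimensions. The nested time grids in Section 3 follow Filippov's method for nonconvex differential inclusions [F]. The use of a very irregular function to obstruct measurable equilibria is inspired by the stochastic game examples of Levy and McLennan [LM] and Levy [L].

## 2. Preliminaries

**Lemma 6.** *For each $\rho\ge0$ and $\nu\in\mathcal P$, the problem*
$$-\Delta w+H(x,Dw;\nu)+\rho w+\lambda=0,\qquad w(0)=0,$$
*has a unique solution in $C^2(\mathbb T^d)\times\mathbb R$. This solution depends continuously on $((b,\ell),\rho,\nu)\in\mathcal D\times[0,\infty)\times\mathcal P$. So do $a_\nu$ and $B_\nu$, in the uniform norm. The measure $\Phi_m(\nu)$ is jointly continuous in these variables and $m$.*

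*Proof.* Solvability and the estimates are classical; see [AB] and [CM, Lemma 2.4]. We recall why (A1) suffices.

For $\rho>0$, the discounted equation has a classical solution $u$ with $|\rho u|\le K$. Set $w=u-u(0)$ and $\lambda=\rho u(0)$. Then $|\Delta w|\le K|Dw|+2K$.

This inequality bounds $w$ in $W^{2,2d}$. Otherwise, normalization, the Calderón–Zygmund estimate and compactness would give a nonzero $v\in W^{2,2d}$ with $|\Delta v|\le K|Dv|$ and $v(0)=0$. That contradicts the strong maximum principle.

Schauder estimates now bound $w$ in $C^{2,1/2}$, uniformly for bounded $\rho$. Letting $\rho\to0$ gives a solution for $\rho=0$.

The difference of two solutions satisfies $-\Delta v+\beta\cdot Dv+\rho v+c=0$ and $v(0)=0$, with $\beta$ bounded and $c$ constant. Evaluating at a maximum and a minimum of $v$ gives $c=0$. The strong maximum principle then gives $v=0$.

Compactness and uniqueness imply continuity of $(w,\lambda)$. By (A2) and compactness of $A$, the maximizer $\alpha^*$ is jointly continuous in the data and $(x,p,\nu)$. The remaining assertions follow. ∎

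**The linear Fokker–Planck equation.** Let $B(t,x)$ be Borel with $|B|\le K$. The laws of a weak solution of $dX=B\,dt+\sqrt2\,d\mathsf W$, with $\mathsf W$ a Brownian motion, solve $\partial_tm-\Delta m+\operatorname{div}(mB)=0$. They satisfy
$$W(m(t),m(s))\le\omega(|t-s|).\tag{4}$$
Let $m,m'$ be any solutions in $C([0,T];\mathcal M)$ with such drifts $B,B'$. Put $D(t)=\|m(t)-m'(t)\|_{TV}$. Testing against $e^{(t-s)\Delta}\varphi$ and using $\|De^{s\Delta}\varphi\|_\infty\le Cs^{-1/2}\|\varphi\|_\infty$ gives
$$
D(t)\le D(0)+C\int_0^t(t-s)^{-1/2}\big(D(s)+\|B(s)-B'(s)\|_\infty\big)\,ds.\tag{5}
$$
In particular, the linear problem has a unique solution, by the singular Gronwall lemma.

**The fixed point index.** The space $\mathcal P$ is a compact convex subset of a normed space. Hence the index $i(\Phi,U)\in\mathbb Z$ is defined whenever $\Phi:\mathcal P\to\mathcal P$ is continuous, $U\subset\mathcal P$ is relatively open, and $\Phi$ has no fixed point on the relative boundary $\partial U$. We use these standard properties [GD].

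* $i(\Phi,\mathcal P)=1$.
* If $i(\Phi,U)\neq0$, then $U$ contains a fixed point.
* The index is additive over finitely many disjoint open subsets of $U$ that together contain all the fixed points in $U$.
* The index is invariant under homotopies with no fixed point on $\partial U$.

## 3. Proof of Theorem 1

An arbitrary choice of equilibria in a time-stepping scheme may oscillate faster and faster as the step tends to zero. We use the index to choose equilibria that persist on every time scale.

A *box* is a pair $(V,U)$, with $V\subset\mathcal M$ nonempty and compact and $U\subset\mathcal P$ open, such that
$$E(m)\cap\partial U=\emptyset\quad\text{and}\quad i(\Phi_m,U)\ne0\qquad\text{for all }m\in V.$$
The pair $(\mathcal M,\mathcal P)$ is a box.

**Lemma 7.** *Assume (TD). Given a box $(V,U)$ and $\varepsilon>0$, there are $\delta>0$ and finitely many boxes $(V_j,U_j)$ such that:*

* *$U_j\subset U$ and $\operatorname{diam}U_j\le\varepsilon$;*
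* *for each $m\in V$, the closed ball $\overline B(m,\delta)\subset\mathcal M$ lies in some $V_j$.*

*Proof.* Fix $m\in V$. The set $E(m)\cap U$ is compact and totally disconnected. It is therefore a finite disjoint union of compact sets of diameter at most $\varepsilon/2$.

Choose open neighbourhoods of these sets, of diameter at most $\varepsilon$, with disjoint closures contained in $U$. Their boundaries do not meet $E(m)$. By additivity, one of them, say $U_m$, has nonzero index.

Since $\partial U_m$ is compact and $\Phi$ is continuous, there is $r_m>0$ such that $E(m')\cap\partial U_m=\emptyset$ for all $m'\in\overline B(m,2r_m)$. This ball is convex. The homotopy $\Phi_{(1-s)m+sm'}$ therefore shows that $(\overline B(m,2r_m),U_m)$ is a box.

Cover $V$ by finitely many open balls $B(m_j,r_{m_j})$. Take the corresponding boxes and $\delta=\min_jr_{m_j}$. ∎

**Step 1: a tree of boxes.** The only box of level $0$ is $(\mathcal M,\mathcal P)$. For $k\geq1$, apply Lemma 7 with $\varepsilon=2^{-k}$ to each box of level $k-1$. Call the resulting boxes its *children*; they have level $k$. Each level is finite, so a single $\delta_k>0$ works for all boxes of level $k-1$.

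Choose $h_k\downarrow0$ such that $h_k/h_{k+1}$ is an integer and $\omega(h_k)\le\delta_k$. A *$k$-interval* is an interval $[jh_k,(j+1)h_k)$ with $j\in\mathbb N_0$.

**Step 2: approximate solutions.** Fix $n$. We construct $(m^n,\mu^n)$ on successive $n$-intervals, starting from $m^n(0)=m_0$. We maintain one *active* box at each level $0,\dots,n$. At a time $t\in h_n\mathbb N_0$, do the following.

1. For $k=1,\dots,n$ in this order: if $t\in h_k\mathbb N_0$, choose a child $(V,U)$ of the active box of level $k-1$ with $\overline B(m^n(t),\delta_k)\subset V$. Declare it active on $[t,t+h_k)$. If $t\notin h_k\mathbb N_0$, keep the active box of level $k$.
2. Choose $\nu\in E(m^n(t))\cap U$, where $(V,U)$ is the active box of level $n$.
3. Set $\mu^n=\nu$ on $[t,t+h_n)$. Continue $m^n$ to time $t+h_n$ by the linear equation with drift $B_\nu$.

These choices are possible because $m^n(t)\in V$ for every active box $(V,U)$. This is clear at level $0$ and for a box just chosen. A retained box of level $k$ was chosen at a time $t'$ with $0<t-t'<h_k$. By (4),
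$$m^n(t)\in\overline B(m^n(t'),\delta_k)\subset V.$$

The grids are nested, so whenever a box is chosen anew, so are those of all higher levels. Thus each active box of level $k\geq1$ is a child of the active box of level $k-1$. In particular, $\mu^n(t)$ lies in the set $U$ of every active box. Consequently,
$$
W(\mu^n(t),\mu^n(s))\le2^{-k}\quad\text{if } n\ge k\text{ and }s,t\text{ lie in the same }k\text{-interval}.\tag{6}
$$

**Step 3: the limit.** By (4) and a diagonal argument, along a subsequence $m^n\to m$ locally uniformly, and $\mu^n$ converges at every point of the countable set $\mathcal T=\bigcup_kh_k\mathbb N_0$.

By (6), this subsequence of $\mu^n$ is uniformly Cauchy on bounded intervals. Its limit $\mu$ has oscillation at most $2^{-k}$ on every $k$-interval. Hence $\mu$ is right-continuous, has left limits, and is continuous outside $\mathcal T$.

For $t_n=h_n\lfloor t/h_n\rfloor$ we have $\mu^n(t)=\Phi_{m^n(t_n)}(\mu^n(t))$. Passing to the limit gives $\mu(t)\in E(m(t))$ for every $t$.

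By Lemma 6, $B_{\mu^n(t)}(x)\to B_{\mu(t)}(x)$ locally uniformly in $(t,x)$. So the Fokker–Planck equation passes to the limit, as does (4). Finally, $(w_{\mu(t)},\lambda_{\mu(t)})$ inherits the continuity properties of $\mu$, again by Lemma 6. ∎

## 4. When (TD) holds

The following lemma provides a single perturbation that works for all data, all $m$ and all $\rho$. A *continuum* is a nonempty compact connected set. It is *nondegenerate* if it has more than one point.

**Lemma 8.** *For every $\varepsilon>0$ there is a Lipschitz map $R:\mathcal P\to\mathcal P$ with $\sup_\nu W(R(\nu),\nu)\le\varepsilon$ that is not injective on any nondegenerate continuum.*

*Proof.* Cover $Z$ by open balls of radius $\varepsilon/2$ centred at $e_1,\dots,e_N$. Take a subordinate Lipschitz partition of unity $(\varphi_j)$, and put $y_j(\nu)=\int\varphi_j\,d\nu$.

Let $O\subset(0,1)$ be open and dense, with Lebesgue measure at most $\delta$. Define
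$$s(y)=|[0,y]\setminus O|,\qquad y\in[0,1].$$
Then $s$ is nonnegative, 1-Lipschitz and locally constant on $O$. Also $0\le y-s(y)\le\delta$. Put $s_j=s\circ y_j$ and
$$
R(\nu)=\sum_js_j(\nu)\,\delta_{e_j}+\Big(1-\sum_js_j(\nu)\Big)\delta_{e_1}.
$$
This is a Lipschitz map into $\mathcal P$. It satisfies $W(R(\nu),\nu)\le\varepsilon/2+N\delta\operatorname{diam}Z$, which is at most $\varepsilon$ for small $\delta$.

Suppose $R$ is injective on some nondegenerate continuum. Among all such continua, choose $C$ on which the largest number of the functions $s_j$ are constant.

By injectivity, some $s_j$ is not constant on $C$. Then $y_j(C)$ is a nondegenerate interval, so $y_j(\nu)\in O$ for some $\nu\in C$. Hence $s_j$ is constant near $\nu$.

By the boundary bumping theorem [N, Ch. V], every neighbourhood of a point of a nondegenerate continuum contains a nondegenerate subcontinuum. So $s_j$ is constant on a nondegenerate subcontinuum of $C$. This contradicts the choice of $C$. ∎

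**Proof of Theorem 2.** The pairs satisfying (A1) form a complete metric space. For each $n$, consider the pairs that have two maximizers at distance at least $1/n$ for some $(x,p,\nu)$ with $|p|\le n$. By compactness they form a closed set. Thus $\mathcal D$ is a $G_\delta$ subset of a complete space. So $\mathcal D$ and its closed subset $\mathcal C$ are completely metrizable, hence Baire.

Let $F_n\subset\mathcal D$ consist of the data for which, for some $\rho\in[0,n]$ and some $m$, the set $E(m)$ contains a continuum of diameter at least $1/n$. The continua in $\mathcal P$ form a compact space in the Hausdorff metric, and the diameter is continuous on that space. Together with Lemma 6, this shows that $F_n$ is closed. The data satisfying (TD) for all $\rho$ form the $G_\delta$ set $\mathcal D\setminus\bigcup_nF_n$.

For density, take $(b,\ell)\in\mathcal C$ and $R$ as in Lemma 8. Then $(b,\ell)^R\in\mathcal C$, and $(b,\ell)^R\to(b,\ell)$ uniformly as $\varepsilon\to0$.

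For any $\rho$ and $m$, the instantaneous equilibria of $(b,\ell)^R$ are the solutions of $\nu=\Phi_m(R(\nu))$, where $\Phi$ belongs to the original data. This equation shows that $R$ is injective on the equilibrium set. That compact set therefore contains no nondegenerate continuum, so it is totally disconnected. ∎

**Proof of Theorem 3.** If $\nu\in E(m)$, then $\nu=(\mathrm{Id},a_{m,q(\nu)})_\#m$. So $\nu\mapsto q(\nu)$ maps $E(m)$ injectively into the zero set of
$$F_m(q)=q-G_m(q),\qquad G_m(q)=\Psi(m,g_m(q)).$$
All values of all $G_m$ lie in the compact set $S=\Psi(\mathcal M\times\operatorname{conv}\psi(Z))\subset\Omega$.

(a) The function $F_m$ is analytic on the interval $\Omega$, and all its zeros lie in $S$. Hence it has finitely many zeros.

(b) The map $\Psi\mapsto(b,\ell)\in\mathcal D$ is continuous. The preceding proof, with $\rho$ fixed, shows that (TD) defines a $G_\delta$ subset of $\mathcal X$.

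For density, fix $\Psi\in\mathcal X$ and an integer $r\ge1$. Choose $\delta>0$ and $\chi\in C_c^\infty(\Omega)$ with $\chi=1$ on the $\delta$-neighbourhood of $S$.

Use a finite partition of unity on $\mathcal M$ and polynomial approximation in $C^r$. This gives an integer $N$ and polynomial maps $Q_m:\mathbb R^k\to\mathbb R^k$ of degree less than $N$, with coefficients continuous in $m$, such that $\sup_m\|\chi(Q_m-F_m)\|_{C^r}$ is as small as we wish. For $\eta>0$ put
$$Q_m^\eta(q)=Q_m(q)+\eta\,(q_1^N,\dots,q_k^N),\qquad h_m=\chi\,(Q_m^\eta-F_m).$$
Taking $\eta$ small makes $\sup_m\|h_m\|_{C^r}$ as small as we wish. In particular, we may assume that $|h_m|<\delta$ and that $\mathrm{Id}+h_m$ is a diffeomorphism of $\mathbb R^k$. Define
$$\Psi'(m,\cdot)=(\mathrm{Id}+h_m)^{-1}\circ\Psi(m,\cdot).$$
Then $\Psi'\in\mathcal X$. It is arbitrarily close to $\Psi$ in $C^r$ on any given compact set, uniformly in $m$.

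An equilibrium price for $\Psi'$ satisfies $q+h_m(q)=G_m(q)$. It lies within $\delta$ of $S$, so $\chi(q)=1$, and the equation becomes $Q_m^\eta(q)=0$.

This system has at most $N^k$ solutions. Indeed, modulo its equations, each $q_i^N$ equals a polynomial of lower total degree. The quotient algebra is therefore spanned by the $N^k$ monomials with all exponents less than $N$. Evaluations at distinct solutions are linearly independent functionals on this algebra. So for $\Psi'$, every $E(m)$ is finite. ∎

**Example 9 (quadratic costs).** Take
$$\tilde b=a,\qquad \tilde\ell=\tfrac12|a-V(x,m,q)|^2+f(x,m,q),$$
with $\psi$ polynomial in $a$ and continuous in $x$. Assume that $(m,q)\mapsto(V,f)\in C^1(\mathbb T^d)$ is bounded and continuous, with jointly continuous $q$-derivatives of all orders.

The unconstrained Hamiltonian is $\frac12|p|^2-V\cdot p-f$. The standard Bernstein estimate bounds the gradient of its periodic solution in terms of $d$ and the $C^1$ bounds of $V,f$. If $A$ is a sufficiently large ball, the constraint is therefore inactive and $a_{m,q}=V-Dw$.

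The linearized operator is
$$(v,c)\mapsto-\Delta v+(Dw-V)\cdot Dv+\rho v+c,$$
from $\{v\in C^{2,1/2}:v(0)=0\}\times\mathbb R$ to $C^{0,1/2}$. It is Fredholm of index zero, and it is injective as in Lemma 6. By the implicit function theorem, $g$ satisfies the hypothesis of Theorem 3(b). Moreover, $g_m$ is analytic if $q\mapsto(V,f)\in C^1$ is analytic.

In the analytic case with $k=1$, a global solution thus exists for every analytic price rule, with no restriction on its slope.

**Example 10 (jumps are unavoidable).** Let $d=1$, $A=[-1,1]$, $b=a-q(\nu)$ and $\ell=\frac12(a-q(\nu))^2$, where
$$q(\nu)=\tanh\Big(2\int a\,d\nu+16\int\cos4\pi x\,d\nu-2\Big).$$
Then $w_\nu=0$, $a_\nu\equiv q(\nu)$ and $B_\nu=0$. Theorem 3(a) applies with $\Omega=(-1,1)$.

Take $m_0$ as in Theorem 5. In any solution $m$ is the heat flow, and $y(t)=q(\mu(t))$ satisfies
$$\phi(y(t))=4e^{-16\pi^2t}-2,\qquad\phi(y)=\operatorname{artanh}y-2y.$$
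Suppose $y$ were continuous on $[0,1]$. The right side is strictly decreasing, so $\phi$ would be injective on the interval $y([0,1])$. But $y(0)>0.9$ and $y(1)<-0.9$, while $\phi$ has strict local extrema at $\pm1/\sqrt2$. So no solution on $[0,1]$ has continuous $\mu$.

## 5. Proof of Theorem 4

Coupling through $x$ gives $W(\Phi_m(\nu),\Phi_m(\nu'))\le\gamma W(\nu,\nu')$. Thus $E(m)$ is a single point $\mu_m$, and
$$
(1-\gamma)\,W(\mu_m,\mu_{m'})\le W\big(\Phi_m(\mu_{m'}),\Phi_{m'}(\mu_{m'})\big).\tag{7}
$$
In particular, $m\mapsto\mu_m$ is continuous. Theorem 1 gives a global solution. After modification on a null set of times, every solution has $\mu(t)=\mu_{m(t)}$, which is continuous.

If all $a_\nu$ are $\Lambda$-Lipschitz, the right side of (7) is at most $(1+\Lambda)W(m,m')$. With (4), this gives the time modulus.

In all cases, the right side of (7) is at most $\operatorname{diam}(Z)\|m-m'\|_{TV}$. If $\nu\mapsto B_\nu$ is Lipschitz, (5) therefore yields
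$$D(t)\le D(0)+C\int_0^t(t-s)^{-1/2}D(s)\,ds$$
for any two solutions. The singular Gronwall lemma gives $D(t)\le C_TD(0)$ for $t\le T$. Another application of (7) gives the estimate for $\mu$. ∎

## 6. Proof of Theorem 5

For $m\in\mathcal M$ put
$$z(m)=\int e^{2\pi ix}dm,\qquad z_2(m)=\int e^{4\pi ix}dm,\qquad\tau=\operatorname{Re}z_2,\qquad\zeta=(z,\tau).$$
The given initial measure has $z=0$ and $z_2=\frac14$. We design the equilibria so that $z$ can neither leave $0$ nor remain there. The moment $\tau$ serves as a clock.

### 6.1. The constraint

**Lemma 11.** *There is a continuous $\theta:\mathbb R\to[\frac12,1]$ such that $\{\tau\in[-1,1]:\theta(\tau)=g(\tau)\}$ is a null set for every Lipschitz function $g$.*

*Proof.* Let $F_n$ be the set of $\theta\in C([-1,1])$ that agree with some $n$-Lipschitz function on a set of measure at least $1/n$.

This set is closed. If $\theta_j\in F_n$ and $\theta_j\to\theta$, the corresponding functions $g_j$ converge along a subsequence to an $n$-Lipschitz function $g$. Along that subsequence, $\theta=g$ on $\limsup_j\{\theta_j=g_j\}$, which has measure at least $1/n$.

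Piecewise affine functions with all slopes of modulus greater than $n$ are dense. Each agrees with any $n$-Lipschitz function at only finitely many points. So $F_n$ is nowhere dense.

By Baire's theorem, some $\theta$ lies outside every $F_n$. Rescale its values affinely into $[\frac12,1]$ and extend it by constants. ∎

Define the closed set $\Sigma\subset(\mathbb C\times\mathbb R)\times\mathbb R$ by
$$
\Sigma=\Big\{(z,\tau,y):\ \theta(\tau)\le y\le\theta(\tau)+2\pi,\ \text{ and }\ \big(z=|z|e^{iy}\ \text{ or }\ z=|z|e^{i\theta(\tau)}\big)\Big\}.
$$
The fibre $\Sigma_\zeta$ is the whole interval $[\theta(\tau),\theta(\tau)+2\pi]$ if $z=|z|e^{i\theta(\tau)}$. Otherwise it is a single point. All fibres lie in $[\frac12,1+2\pi]\subset(0,8)$.

It follows that the sets $U_+=\{y>\max\Sigma_\zeta\}$ and $U_-=\{y<\min\Sigma_\zeta\}$ are open. Every open subset of a Euclidean space is the positivity set of a smooth nonnegative function. Choose such functions $\varphi_\pm$ for $U_\pm$, and set
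$$\Gamma(\zeta,y)=\int_{-\infty}^y\varphi_+(\zeta,s)\,ds-\int_y^\infty\varphi_-(\zeta,s)\,ds.$$
Since $\varphi_+=0$ for $s\le0$ and $\varphi_-=0$ for $s\ge8$, the function $\Gamma$ is smooth. Moreover,
$$
\partial_y\Gamma\ge0,\qquad\Gamma>0\text{ on }U_+,\qquad\Gamma<0\text{ on }U_-,\qquad\{\Gamma=0\}=\Sigma.\tag{8}
$$

**Lemma 12.** *Let $T>0$. There are no measurable $y:[0,T]\to\mathbb R$ and $r:[0,T]\to[\frac12,1]$ for which the solution of*
$$\partial_tm-m_{xx}+\big(r(t)\sin(2\pi x-y(t))\,m\big)_x=0,\qquad m(0)=m_0,$$
*satisfies $\Gamma(\zeta(m(t)),y(t))=0$ for almost every $t$.*

*Proof.* Suppose they exist. Along $m(t)$, the moments $z$, $z_2$ and $\tau$ are Lipschitz in $t$. Shrink $T$ so that $|z_2|\le\frac12$ and $\tau\ge\frac18$ on $[0,T]$. Testing the equation gives, almost everywhere,
$$\dot\tau\le-16\pi^2\tau+4\pi\le-2\pi^2+4\pi<0$$
and
$$
\dot z=-4\pi^2z+\pi r\,(e^{-iy}z_2-e^{iy}).\tag{9}
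$$
In particular, $t\mapsto\tau(t)$ is bi-Lipschitz.

On a compact time interval where $z\ne0$, write $z=|z|e^{i\beta}$ with $\beta$ Lipschitz. For each $j\in\mathbb Z$, apply Lemma 11 to a Lipschitz extension of $\beta\circ\tau^{-1}+2\pi j$. This shows that $z=|z|e^{i\theta(\tau)}$ only on a null set of times in the interval.

By (8) and the definition of $\Sigma$, we conclude that $z=|z|e^{iy}$ for almost every $t\in[0,T]$. (The identity is trivial where $z=0$.) Now (9) gives
$$
\frac12\frac{d}{dt}|z|^2=-4\pi^2|z|^2-\pi r|z|\big(1-\operatorname{Re}(e^{-2iy}z_2)\big)\le0.
$$
Since $z(0)=0$, we get $z\equiv0$. But then (9) gives $|\dot z|\ge\pi r(1-|z_2|)\ge\pi/4$ almost everywhere, a contradiction. ∎

### 6.2. Proof of part (a)

Fix a smooth strictly increasing function $r:\mathbb R\to(\frac12,1)$, and put $\xi(y)=r(y)e^{iy}$. Define
$$\kappa(\nu)=-2i\int a\,e^{2\pi ix}\,d\nu.$$
A direct computation shows that
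$$
\nu=\big(\mathrm{Id},\,r(y)\sin(2\pi\,\cdot-y)\big)_\#m\quad\Longrightarrow\quad\kappa(\nu)=\xi(y)-z_2(m)\overline{\xi(y)}.\tag{10}
$$

The curve $\xi$ is an injective immersion. For $|c|<1$, the real-linear map $v\mapsto v-c\bar v$ of $\mathbb C$ is invertible. Hence $(y,c)\mapsto(\xi(y)-c\overline{\xi(y)},c)$ is an injective immersion of $\mathbb R\times\{|c|<1\}$ into $\mathbb C^2$. It is an embedding on a neighbourhood of each compact subset. So there is a smooth function $\eta:\mathbb C^2\to\mathbb R$ with
$$
\eta\big(\xi(y)-c\overline{\xi(y)},c\big)=y\qquad\text{for }y\in[-1,9],\ |c|\le\tfrac12.\tag{11}
$$

Choose a smooth $\sigma:\mathbb R\to[-1,9]$ with $0\le\sigma'\le1$ and $\sigma(s)=s$ on $[0,8]$. Define
$$
\hat y(\nu)=\eta\big(\kappa(\nu),z_2(\nu_X)\big),\qquad Y(\nu)=\sigma\big(\hat y(\nu)-\Gamma(\zeta(\nu_X),\hat y(\nu))\big).
$$
Finally, set
$$
v_y(x)=\frac{r(y)}{2\pi}\cos(2\pi x-y),\qquad f(x;\nu)=\Big(-v_y''+\tfrac12(v_y')^2+\rho v_y\Big)(x)\Big|_{y=Y(\nu)}.
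$$

The data $A=[-1,1]$, $b=a$, $\ell=\frac12a^2+f$ are smooth. The Hamiltonian is $H=h(p)-f(x;\nu)$, where $h\in C^{1,1}$ and $h(p)=p^2/2$ for $|p|\le1$. The maximizer $\alpha^*$ is the projection of $-p$ onto $[-1,1]$. The map $\nu\mapsto f(\cdot;\nu)$ is Lipschitz into every $C^j(\mathbb T)$. So (H1)–(H4) hold with $\lambda_0=0$ and $\lambda_1=1$.

Since $|v_y'|\le1$, uniqueness in Lemma 6 gives $w_\nu=v_{Y(\nu)}-v_{Y(\nu)}(0)$. Thus
$$a_\nu(x)=B_\nu(x)=r(Y(\nu))\sin(2\pi x-Y(\nu)).$$

Suppose a solution exists. Shrink $T$ so that $|z_2(m(t))|\le\frac12$, and put $y(t)=Y(\mu(t))\in[-1,9]$. By (10) and (11), $\hat y(\mu(t))=y(t)$ almost everywhere. Therefore
$$y=\sigma\big(y-\Gamma(\zeta,y)\big).$$
Note that $\min(s,8)\le\sigma(s)\le\max(s,0)$ for all $s$.

* If $\Gamma(\zeta,y)>0$, then $y>0$, so the right side is less than $y$.
* If $\Gamma(\zeta,y)<0$, then $y<8$, so the right side is greater than $y$.

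Hence $\Gamma(\zeta(m(t)),y(t))=0$ almost everywhere, contradicting Lemma 12. ∎

### 6.3. Proof of part (b)

Let $A=[0,8]$, $\Omega=(0,8)$ and $\psi(x,a)=a$. Put
$$\tilde b=a-q+\sin(2\pi x-q),\qquad\tilde\ell=\tfrac12(a-q)^2,\qquad\Psi(m,y)=y-\varepsilon\Gamma(\zeta(m),y).$$
Choose $\varepsilon>0$ so that $\varepsilon\,\partial_y\Gamma\le1$ and $6\pi\varepsilon|\nabla_\zeta\Gamma|\le1$ on $\{|z|\le1,\ |\tau|\le1\}\times[0,8]$.

By (8), $\Psi(m,\cdot)$ is nondecreasing and 1-Lipschitz on $[0,8]$. Also $\Psi(m,0)>0$ and $\Psi(m,8)<8$. So (3) holds. The data are smooth, and (A2) follows from strict concavity in $a$.

Since $q(\nu)\in A$, we have $H(x,0;\nu)=0$. Thus $w_\nu=0$, and
$$a_\nu\equiv q(\nu),\qquad g_m(q)=q,\qquad B_\nu(x)=\sin(2\pi x-q(\nu)).$$

If $\nu\in E(m)$, then $\int a\,d\nu=q(\nu)$. By the definition of $\Psi$, this gives $\Gamma(\zeta(m),q(\nu))=0$. Lemma 12, with $r\equiv1$, rules out a solution on any interval $[0,T]$.

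It remains to compute $\gamma$. Let $(X,\mathsf a)$ and $(X',\mathsf a')$ be an optimal coupling of $\nu$ and $\nu'$. Then $|\zeta(\nu_X)-\zeta(\nu'_X)|\le6\pi\,\mathbb E|X-X'|$, so
$$|q(\nu)-q(\nu')|\le\mathbb E|\mathsf a-\mathsf a'|+\mathbb E|X-X'|=W(\nu,\nu').$$
Hence $\gamma\le1$. Since there is no solution, Theorem 4 forces $\gamma=1$. ∎
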